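\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\voc}{\operatorname{\mathsf{Voc}}}
\newcommand{\atoms}{\mathsf{At}}
\newcommand{\clip}[1]{\left[#1\right]}
\newcommand{\size}[1]{\lVert #1\rVert}

\title{Uniform Interpolation in Non-Expansive\\ Fuzzy Modal Logic Has a Short Semantic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-expansive fuzzy modal logic combines minimum, maximum, fuzzy negation and shifts by constants with a modality over weighted transitions. Gebhart, Schr\"oder and Wild have recently shown that it has uniform interpolants of exponential size. Their proof passes through a complete sequent calculus, a second calculus that interpolates threshold judgements, and a symbolic version of the latter. We give a short, self-contained proof of their theorem that needs no calculus. After shifts have been absorbed into literals and modalities, the interpolant is given by a recursion with two clauses, and is verified by one inequality and one model construction. The argument yields the same bounds on modal depth, size and running time, and eliminates any set of atoms in one pass.
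\end{abstract}

\section{Introduction}

\emph{Fuzzy modal logics}, also studied as fuzzy description logics~\cite{LS08}, assign degrees in the unit interval both to formulae and to transitions. Their properties depend heavily on how much arithmetic the propositional connectives can perform. Interpolation is a case in point: it fails for the Zadeh connectives, which perform almost none, and also for the \L{}ukasiewicz connectives, which can add arbitrary truth values~\cite{BV99,GSW26}.

\emph{Non-expansive fuzzy modal logic}~\cite{WSPK18,GSW25} allows truth values to be shifted by constants only. Gebhart, Schr\"oder and Wild~\cite{GSW26} prove that this logic has \emph{uniform interpolation}: among the formulae that avoid a given atom and lie pointwise above a given formula, there is a least one. They also show that it has at most exponential size and can be computed in exponential time. Their proof has three layers. The first is a sequent calculus for threshold judgements, whose soundness and completeness are proved with the help of a compactness and finite model lemma. The second is a calculus that computes interpolants of judgements, verified by transforming sequent proofs. The third is a recursion on symbolic thresholds, which is compared with the second calculus at every threshold.

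In the present work, we prove the theorem directly from the semantics, in three short steps. We first let formulae take arbitrary real values, so that shifts can be pushed into literals and modalities without side conditions. We then define the interpolant by a recursion with two clauses, and check that it lies above the given formula. Finally, we show that whenever the interpolant exceeds a number~$t$ at a world, the given formula reaches~$t$ at some world that the remaining atoms cannot tell apart from the first. The only new feature of this last step, compared to the two-valued case, is that a diamond is witnessed by a copy of a successor attached with the \emph{least degree that suffices}. No proof system, compactness argument or finite model property is involved, and no result from the literature is assumed. The calculi and the results on threshold judgements in~\cite{GSW26} are of independent interest; we neither use nor reprove them.

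\paragraph*{Organization}
Section~\ref{sec:prelim} fixes notation and recalls the two-valued argument, and Section~\ref{sec:logic} defines the logic. Real-valued normal forms are introduced in Section~\ref{sec:nf}. Section~\ref{sec:ui} contains the main theorem, its proof and the size bound. The routine estimate of binary encoding lengths is in the appendix.

\paragraph*{Related work}
The theorem is due to Gebhart, Schr\"oder and Wild~\cite[Section~7]{GSW26}, and we know of no other proof. Their argument follows the proof-theoretic method of Pitts~\cite{Pitts92} and B\'ilkov\'a~\cite{Bilkova07}. Our recursion is a relative of their symbolic one, which already features shifted modalities, modal formulae sorted by their bounds, and half-sums of bounds. They place the half-sums outside the modalities and make a recursive call for every pair of dual modalities; we place them inside and make one call per modality. Edges of minimal degree appear in the countermodels of their completeness proof, and our size estimate adapts their counting argument.

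The plan of our proof is taken from two-valued modal logic. There, uniform interpolation for~$\mathbf K$ goes back to Ghilardi~\cite{Ghilardi95} and Visser~\cite{Visser96}, and interpolants can be read as quantifiers up to bisimulation~\cite{Visser96,DH00}. Their computation from disjunctive normal forms is described by D'Agostino and Lenzi~\cite{DL06}, and by ten Cate, Conradie, Marx and Venema~\cite{CCMV06}, who obtain an exponential upper bound. See~\cite{BCI25} for a comparison of proof methods and~\cite{CKW25} for lower bounds. Our half-sums are instances of Fourier--Motzkin elimination, on which Batz, Katoen and Orhan~\cite{BKO25} base an interpolation theorem for piecewise linear quantities without modalities.

\section{Preliminaries}\label{sec:prelim}

For real numbers $x,y$ we write $x\wedge y$ and $x\vee y$ for their minimum and maximum, and $\clip{x}=0\vee(x\wedge1)$ for the \emph{truncation} of~$x$. Truncation is monotone, so it commutes with $\wedge$ and~$\vee$.

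As a guide, we recall how an atom~$p$ is eliminated in~$\mathbf K$. The operation $\exists p$ commutes with disjunction. On a conjunction of literals and modalized formulae, it treats the literals propositionally and the rest by
\begin{equation}\label{eq:classical}
\textstyle
\exists p.\,\bigl(\bigwedge_i\Diamond\alpha_i\land\Box\beta\bigr)
\;\equiv\;
\bigwedge_i\Diamond\,\exists p.\,(\alpha_i\land\beta)\land\Box\,\exists p.\,\beta .
\end{equation}
Given a model of the right-hand side, one repairs every successor so that it satisfies~$\beta$, and adds for each~$i$ a further copy of a successor, repaired so that it satisfies $\alpha_i\land\beta$. We do not use~\eqref{eq:classical}, but will prove a real-valued version of it in this way.

\section{Non-Expansive Fuzzy Modal Logic}\label{sec:logic}

We use the definitions of~\cite{GSW26}.

\paragraph*{Syntax}
Over a set $\atoms$ of atoms, \emph{formulae} are given by
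\[
\phi,\psi::=p\mid0\mid\neg\phi\mid\phi\ominus c\mid\phi\land\psi\mid\Diamond\phi
\qquad(p\in\atoms,\ c\in[0,1]).
\]
We abbreviate $\neg(\neg\phi\land\neg\psi)$ by $\phi\lor\psi$, $\neg\Diamond\neg\phi$ by $\Box\phi$, $\neg(\neg\phi\ominus c)$ by $\phi\oplus c$, and $0\oplus c$ by~$c$. We write $|\phi|$ for the number of nodes in the syntax tree of~$\phi$, and $\voc(\phi)$ for the set of its atoms. For $P\subseteq\atoms$, we call $\phi$ \emph{$P$-free} if $\voc(\phi)\cap P=\emptyset$.

\paragraph*{Semantics}
A \emph{model} $(W,R,V)$ consists of a non-empty set~$W$ of worlds, edge degrees $R\colon W\times W\to[0,1]$, and a valuation $V\colon\atoms\times W\to[0,1]$. A world is always understood to come with its model. The value $\phi(w)\in[0,1]$ of $\phi$ at~$w$ is defined by
\begin{gather*}
p(w)=V(p,w),\qquad 0(w)=0,\qquad(\neg\phi)(w)=1-\phi(w),\qquad
(\phi\ominus c)(w)=(\phi(w)-c)\vee0,\\
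(\phi\land\psi)(w)=\phi(w)\wedge\psi(w),\qquad
(\Diamond\phi)(w)=\sup_{v\in W}\bigl(R(w,v)\wedge\phi(v)\bigr).
\end{gather*}
Hence $(\Box\phi)(w)=\inf_{v}\bigl((1-R(w,v))\vee\phi(v)\bigr)$. We write $\phi\le\psi$ and $\phi\equiv\psi$ if the values are so related at all worlds of all models, and use the same notation for other real-valued expressions. For $c\in\mathbb R$, the \emph{truncated shift} $S_c\phi$ is $\phi\oplus\clip{c}$ if $c\ge0$, and $\phi\ominus\clip{-c}$ otherwise. Thus $S_c\phi\equiv\clip{\phi+c}$.

\section{Normal Forms}\label{sec:nf}

Truncation prevents shifts from being composed freely. We therefore work without it, and truncate only once the interpolant has been found.

\begin{defn}
\emph{Terms} are given by
\[
\tau,\sigma::=c\mid c+p\mid c-p\mid\tau\land\sigma\mid\tau\lor\sigma\mid\Diamond_c\tau\mid\Box_c\tau
\qquad(p\in\atoms,\ c\in\mathbb R).
\]
The numbers~$c$ are the \emph{parameters} of a term, and $c+p$, $c-p$ are \emph{literals}. Terms take real values. Constants, literals, $\land$ and $\lor$ have their evident meaning, and
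\begin{align*}
(\Diamond_a\tau)(w)&=a\vee\sup_{v\in W}\bigl((a+R(w,v))\wedge\tau(v)\bigr),\\
(\Box_b\tau)(w)&=b\wedge\inf_{v\in W}\bigl((b-R(w,v))\vee\tau(v)\bigr).
\end{align*}
In the \emph{size} $\size\tau$, each modality counts~$3$, and each constant, literal, $\land$ and $\lor$ counts~$1$.
\end{defn}

Both modalities are monotone. Moreover, an edge of degree~$0$ contributes at most~$a$ to the supremum and at least~$b$ to the infimum, so it has no effect. Consequently, enlarging a model by new worlds does not change the values of terms or formulae at the old worlds, provided that all edges from old to new worlds have degree~$0$.

Terms are closed under adding constants and changing sign. To obtain $\tau+c$, add $c$ to every parameter of~$\tau$. To obtain $-\tau$, negate every parameter and interchange $+p$ with $-p$, $\land$ with $\lor$, and $\Diamond$ with~$\Box$. Both claims are immediate from the semantics by induction, and neither operation changes the size.

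\begin{lemma}\label{lem:nf}
\leavevmode
\begin{enumerate}
\item For every formula $\phi$ there is a term $\tau\equiv\phi$ with $\size\tau\le3|\phi|$.
\item For every term $\tau$ there is a formula $\chi\equiv\clip\tau$ with $|\chi|=O(\size\tau)$.
\end{enumerate}
Both translations preserve the set of atoms and the modal depth.
\end{lemma}

\begin{proof}
(1) Translate $p$ as $0+p$, and keep $0$ and $\land$. If $\tau$ translates~$\phi$, translate $\neg\phi$ as $1-\tau$, $\phi\ominus c$ as $(\tau-c)\lor0$, and $\Diamond\phi$ as $\Diamond_0\tau$. Each step adds at most~$3$ to the size.

(2) We use induction on size. Truncation commutes with $\land$ and $\lor$, and $\clip c$ is a truth constant. The other cases are
\begin{equation}\label{eq:back}
\begin{aligned}
\clip{c+p}&\equiv S_c\,p, &\qquad \clip{\Diamond_a\tau}&\equiv S_a\,\Diamond\clip{\tau-a},\\
\clip{c-p}&\equiv S_{c-1}\,\neg p, & \clip{\Box_b\tau}&\equiv S_{b-1}\,\Box\clip{\tau+1-b}.
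\end{aligned}
\end{equation}
To check the right column, note that $\Diamond_a\tau\equiv a+\Diamond_0(\tau-a)$ and $\Box_b\tau\equiv(b-1)+\Box_1(\tau+1-b)$. Further, $\Diamond_0\sigma\equiv\Diamond\clip\sigma$ and $\Box_1\sigma\equiv\Box\clip\sigma$, since $0\vee(r\wedge y)=r\wedge\clip y$ and $1\wedge(r\vee y)=r\vee\clip y$ for $r\in[0,1]$ and $y\in\mathbb R$. Each step adds a bounded number of nodes.
\end{proof}

\section{Uniform Interpolation}\label{sec:ui}

We now turn to the main result. The theorem of~\cite{GSW26} is the case $P=\{p\}$.

\begin{theorem}[Uniform interpolation]\label{thm:main}
For every formula $\phi$ and every set $P$ of atoms there is a formula $\exists P.\,\phi$, of modal depth at most that of~$\phi$, such that
\begin{enumerate}
\item $\voc(\exists P.\,\phi)\subseteq\voc(\phi)\setminus P$;
\item $\phi\le\exists P.\,\phi$; and
\item $\exists P.\,\phi\le\psi$ for every $P$-free formula $\psi$ with $\phi\le\psi$.
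\end{enumerate}
\end{theorem}

\begin{remark}
Since negation reverses the order, $\forall P.\,\phi:=\neg\exists P.\,\neg\phi$ is a greatest $P$-free formula below~$\phi$. If $\phi\le\psi$, then the choice $P=\voc(\phi)\setminus\voc(\psi)$ makes $\exists P.\,\phi$ a Craig interpolant. By the bound on modal depth, the theorem also holds for the propositional fragment.
\end{remark}

Fix $P$. We define a term $E(\tau)$ for each term~$\tau$. View $\tau$ as a conjunction of one or more \emph{conjuncts} that are not themselves conjunctions.

\paragraph*{Disjunctive clause}
If some conjunct is a disjunction, take the first such conjunct $\sigma_1\lor\sigma_2$, and let $\tau_1$ and $\tau_2$ arise from $\tau$ by replacing it with $\sigma_1$ and $\sigma_2$, respectively. Then $\tau\equiv\tau_1\lor\tau_2$, and we put
\[
E(\tau)=E(\tau_1)\lor E(\tau_2).
\]

\paragraph*{Modal clause}
Otherwise, after reordering the conjuncts,
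\[
\tau=\lambda\land\bigwedge_{i=1}^m\Diamond_{a_i}\alpha_i\land\bigwedge_{j=1}^n\Box_{b_j}\beta_j
\qquad\text{with }b_1\le\dots\le b_n,
\]
where $\lambda$ is a conjunction of constants and literals. Empty groups of conjuncts are omitted throughout. For $p\in P$, let $x_p\in[0,1]$ be a value of $p$ that maximizes the minimum of the literals in $\lambda$ mentioning~$p$. Explicitly, if $c+p$ and $d-p$ are the literals of each sign with least parameter, then $x_p=\clip{(d-c)/2}$; if no $c+p$ occurs, then $x_p=0$; and if only literals $c+p$ occur, then $x_p=1$. Let $\lambda^*$ arise from $\lambda$ by substituting $x_p$ for every $p\in P$, which turns these literals into constants. Then $\lambda\le\lambda^*$. We put
\begin{gather*}
D_i=\alpha_i\land\bigwedge_{j=1}^n\Bigl(\beta_j\lor\frac{a_i+b_j}{2}\Bigr),
\qquad
B_j=\beta_1\land\dots\land\beta_j,\\
E(\tau)=\lambda^*\land\bigwedge_{i=1}^m\Diamond_{a_i}E(D_i)\land\bigwedge_{j=1}^n\Box_{b_j}E(B_j).
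\end{gather*}

The recursion terminates, because
\begin{equation}\label{eq:decrease}
\size{\tau_1},\size{\tau_2}\le\size\tau-2
\qquad\text{and}\qquad
\size{D_i},\size{B_j}\le\size\tau-(m+n).
\end{equation}
Indeed, in passing to $D_i$ or $B_j$, each of the $m+n$ modal conjuncts is deleted, or loses its modality, or trades its modality (size~$3$) for a disjunction with a constant (size~$2$). By induction, $E(\tau)$ contains only atoms of~$\tau$ that are not in~$P$, and its modal depth is at most that of~$\tau$.

Correctness amounts to the following two lemmas, both proved by induction on $\size\tau$.

\begin{lemma}\label{lem:upper}
For every term $\tau$, we have $\tau\le E(\tau)$.
\end{lemma}

\begin{proof}
The disjunctive clause is immediate. In the modal clause we have $\lambda\le\lambda^*$, so by induction and monotonicity it suffices to show $\tau\le\Box_{b_j}B_j$ and $\tau\le\Diamond_{a_i}D_i$. Let $\tau(w)>t$. The box conjuncts of $\tau$ give, for all $j$ and $v$,
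\begin{equation}\label{eq:boxes}
b_j>t,\qquad\text{and}\qquad b_j-R(w,v)>t\ \text{ or }\ \beta_j(v)>t.
\end{equation}
If $b_j-R(w,v)\le t$, then the same holds for all smaller indices, so $B_j(v)>t$. Hence $(\Box_{b_j}B_j)(w)\ge t$.

Next, $(\Diamond_{a_i}D_i)(w)\ge t$. This is clear if $a_i\ge t$. Otherwise, some $v$ satisfies $a_i+R(w,v)>t$ and $\alpha_i(v)>t$. For each~$j$, either $\beta_j(v)>t$, or $b_j-R(w,v)>t$ by~\eqref{eq:boxes}. In the latter case, adding the two inequalities involving $R(w,v)$ gives $(a_i+b_j)/2>t$. So $D_i(v)>t$, and $v$ is the required witness.

Since $t<\tau(w)$ was arbitrary, both claims follow.
\end{proof}

For worlds $w,w'$ of possibly different models, write $w'\sim w$ if $\psi(w')=\psi(w)$ for all $P$-free formulae~$\psi$.

\begin{lemma}\label{lem:witness}
If $E(\tau)(w)>t$, then there is a world $w'\sim w$ of some model with $\tau(w')\ge t$.
\end{lemma}

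\begin{proof}
In the disjunctive clause, apply the induction hypothesis to a $\tau_k$ with $E(\tau_k)(w)>t$, and use $\tau_k\le\tau$. In the modal clause, let $(W,R,V)$ be the model of~$w$. We choose successors for a new root~$w'$. Call a pair $(r,u)$ of a degree $r\in[0,1]$ and a world~$u$ \emph{safe} if
\[
b_j-r\ge t\quad\text{or}\quad\beta_j(u)\ge t\qquad\text{for every }j.
\]

\emph{Repairing the old successors.} For every $v\in W$ we find $v'\sim v$ such that $(R(w,v),v')$ is safe. If no $j$ satisfies $b_j-R(w,v)<t$, take $v'=v$. Otherwise, let $j$ be the largest such index. From $(\Box_{b_j}E(B_j))(w)>t$ we get $E(B_j)(v)>t$, so by induction there is $v'\sim v$ with $B_j(v')\ge t$. This secures safety for the indices up to~$j$, and the larger indices are safe by the choice of~$j$.

\emph{Witnessing the diamonds.} Let $I=\{i\mid a_i<t\}$ and $i\in I$. Since $(\Diamond_{a_i}E(D_i))(w)>t$, some $v_i\in W$ satisfies $a_i+R(w,v_i)>t$ and $E(D_i)(v_i)>t$. By induction, there is $u_i\sim v_i$ with $D_i(u_i)\ge t$. Put
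\[
r_i=t-a_i,\qquad\text{so that}\qquad0<r_i<R(w,v_i).
\]
The pair $(r_i,u_i)$ is safe: for each $j$ we have $\beta_j(u_i)\ge t$ or $(a_i+b_j)/2\ge t$, and the latter says precisely that $b_j-r_i\ge t$.

\emph{The new model.} Take disjoint copies of the models of the $v'$ and the~$u_i$, one for each $v\in W$ and each $i\in I$, and add a world~$w'$. Give the edge from $w'$ to $v'$ degree $R(w,v)$, the edge from $w'$ to $u_i$ degree~$r_i$, and all other new edges degree~$0$. Values inside the copies are then unchanged. At~$w'$, let each $p\in P$ have value~$x_p$, and let all other atoms have their values at~$w$.

We have $\tau(w')\ge t$. First, $\lambda(w')=\lambda^*(w)>t$. Second, $(\Diamond_{a_i}\alpha_i)(w')\ge t$: this is automatic for $i\notin I$, and for $i\in I$ it follows from $a_i+r_i=t$ and $\alpha_i(u_i)\ge D_i(u_i)\ge t$. Third, $(\Box_{b_j}\beta_j)(w')\ge t$, because $b_j\ge(\Box_{b_j}E(B_j))(w)>t$ and all edges of non-zero degree leaving $w'$ come from safe pairs.

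Finally, $w'\sim w$. Every $P$-free formula is a propositional combination of atoms outside~$P$, on which $w'$ and $w$ agree, and formulae $\Diamond\psi$ with $\psi$ $P$-free. For these, $v'\sim v$ and $u_i\sim v_i$ give
\[
(\Diamond\psi)(w')
=\sup_{v\in W}\bigl(R(w,v)\wedge\psi(v)\bigr)\vee\bigvee_{i\in I}\bigl(r_i\wedge\psi(v_i)\bigr)
=(\Diamond\psi)(w),
\]
where the last step uses $r_i\le R(w,v_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nf}, take a term $\tau\equiv\phi$ and a formula $\exists P.\,\phi\equiv\clip{E(\tau)}$. We have already checked (1) and the modal depth. Lemma~\ref{lem:upper} gives $\phi\equiv\clip\tau\le\clip{E(\tau)}$, which is~(2). For~(3), let $\psi$ be $P$-free with $\phi\le\psi$. Whenever $E(\tau)(w)>t$, Lemma~\ref{lem:witness} provides $w'\sim w$ with
\[
t\le\phi(w')\le\psi(w')=\psi(w).
\]
Thus $E(\tau)\le\psi$, and therefore $\exists P.\,\phi\le\clip\psi\equiv\psi$.
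\end{proof}

\begin{example}
Let $P=\{p\}$ and $\phi=\Diamond(p\ominus\frac14)\land\Box(\neg p\ominus\frac14)$, which is equivalent to the term $\Diamond_0(-\frac14+p)\land\Box_1(\frac34-p)$. Here
\[
D_1=(-\tfrac14+p)\land\bigl((\tfrac34-p)\lor\tfrac12\bigr),\qquad
E(D_1)\equiv\tfrac14\lor\tfrac12,\qquad E(B_1)=\tfrac34,
\]
so $\exists P.\,\phi\equiv\Diamond\frac12\land\Box\frac34\equiv\Diamond\frac12$. Suppose that $w$ has a single successor, of degree~$1$. Then the interpolant has value $\frac12$ at~$w$, although no valuation of $p$ raises $\phi(w)$ above~$\frac14$. The value $\frac12$ is reached by setting $p=0$ at the successor and attaching a copy of it with degree~$\frac12$ and $p=1$.
\end{example}

\begin{theorem}\label{thm:size}
The formulae $\exists P.\,\phi$ and $\forall P.\,\phi$ have size $2^{O(|\phi|)}$. If the constants in $\phi$ are rationals given in binary, then these formulae have rational constants and can be computed in exponential time.
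\end{theorem}

\begin{proof}
We show $\size{E(\tau)}\le2^N$ by induction on $N=\size\tau$, using~\eqref{eq:decrease}. In the disjunctive clause, $\size{E(\tau)}\le1+2\cdot2^{N-2}\le2^N$. In the modal clause, put $k=m+n$. The term $E(\tau)$ arises from $\tau$ by turning some literals into constants and replacing the arguments of $k$ modalities with terms of size at most $2^{N-k}$. Since $l\le2^{l-1}$ for all integers $l\ge0$,
\[
\size{E(\tau)}\le N+k\,2^{N-k}\le2^{N-1}+2^{N-1}=2^N.
\]
Lemma~\ref{lem:nf} now gives $|\exists P.\,\phi|=O(8^{|\phi|})$, and dually for $\forall P.\,\phi$. Every recursive call contributes at least one symbol to $E(\tau)$, so there are at most $2^N$ calls. The claim on running time follows because all numbers stay short, as we verify in the appendix.
\end{proof}

\section{Conclusions}

We have obtained uniform interpolation for non-expansive fuzzy modal logic, with the known exponential bounds, by the same model construction that works for~$\mathbf K$. Edge degrees affect the classical equation~\eqref{eq:classical} in two ways. Boxes are accumulated in the order of their shifts, and the witness of a diamond~$\Diamond_a$ is exempt from a box~$\Box_b$ at all levels up to $(a+b)/2$. It would be interesting to know whether an equally direct construction exists for the probabilistic logics raised as future work in~\cite{GSW26}, where adding a copy of a successor is no longer harmless.

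\appendix
\section{Appendix: Additional Details}

\subsection*{Details for Theorem~\ref{thm:size}}

Let $\ell$ be the binary length of the input, which consists of $\phi$ and the relevant atoms $P\cap\voc(\phi)$. Let $q$ be the product of the denominators of the constants in~$\phi$, so that $q\le2^\ell$. Each step in the proof of Lemma~\ref{lem:nf}(1) raises the largest absolute value of a parameter by at most~$1$. Hence the parameters of the term $\tau\equiv\phi$ are multiples of $1/q$ of absolute value at most~$|\phi|$.

In the recursion for $E(\tau)$, every literal and every modal subscript is one that occurs in~$\tau$. The new constants $(a_i+b_j)/2$ and $c\pm x_p$ are computed from these alone, and are afterwards only copied. So all parameters that arise are multiples of $1/(2q)$ of absolute value at most $|\phi|+1$.

In the translation back to a formula, shifts do not accumulate. Indeed, \eqref{eq:back} gives
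\[
\clip{(\Diamond_a\sigma)+c}\equiv S_{a+c}\,\Diamond\clip{\sigma-a},
\qquad
\clip{(\Box_b\sigma)+c}\equiv S_{b+c-1}\,\Box\clip{\sigma+1-b},
\]
so the shift applied to a subterm depends only on the nearest modality above it.

Thus all numbers in the computation are multiples of $1/(2q)$ with $O(\ell)$ bits. Each of the at most $2^{3|\phi|}$ recursive calls has an argument of size at most $3|\phi|$ and does work polynomial in~$\ell$, apart from assembling its output. Assembling the output and translating it back take time polynomial in $\ell$ and $\size{E(\tau)}$. The total running time is therefore $2^{O(|\phi|)}\ell^{O(1)}$.

\end{document}
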